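\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\lamron}{\trianglerighteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Linear growth of local derived length forces a non-trivial scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compactly generated totally disconnected locally compact group. We show that if the generalised derived length of a vertex stabiliser, acting on the ball of radius $n$ in a Cayley-Abels graph, grows linearly in $n$, then it grows linearly along the orbit of a single element. Such an element is not uniscalar. This gives a structural restriction on every uniscalar group, including those that are locally pro-$p$. It also produces tree automorphisms of infinite order from vertex stabilisers of lattices in products of two trees.
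\end{abstract}
\tableofcontents

\section{Introduction}

The scale function of a totally disconnected locally compact (t.d.l.c.) group was introduced by Willis \cite{Willis94,Willis01}. It underlies the space of directions \cite{BW06} and the theory of scale-multiplicative semigroups \cite{BRW16}, which Bywaters \cite{Bywaters} worked out for restricted Burger-Mozes groups. Both constructions are vacuous when the group is \emph{uniscalar}, that is, when the scale is identically $1$. In \cite{Bywaters} the tree supplies elements of larger scale. For a general group their existence is the first difficulty. Caprace and Monod \cite{CM18} ask for a characterisation of uniscalar groups, which are the groups whose closed subgroups are all unimodular. They also ask whether a non-discrete, compactly generated, topologically simple group can be uniscalar.

Earlier results assume additional structure. Uniscalar groups are understood among $p$-adic Lie groups \cite{GW01,Parreau} and among $(P)$-closed groups acting on trees \cite{CFT}. Simple groups with non-trivial centraliser lattice have non-trivial contraction groups \cite{CRW}. On the other hand, a compactly generated uniscalar group need not have a compact open normal subgroup \cite{KW,BM03}. The problem is thus of Burnside type: the conjugates of a compact open subgroup can be unbounded although they are bounded under each cyclic subgroup.

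We show that enough non-commutativity rules this out. For a finite group $Q$, let $\len(Q)$ be the least length of a normal series in which each factor is abelian or a direct product of non-abelian simple groups. For soluble $Q$ this is the derived length.

\begin{theorem}\label{thm:main}
Suppose $G$ is a compactly generated t.d.l.c.\ group and $x$ is a vertex of a Cayley-Abels graph for $G$. Let $Q_n$ be the group induced by $G_x$ on the ball of radius $n$ about $x$. For $g\in G$, let $Q_n(g)$ be the group induced by $G_x$ on the orbit $G_xg^nx$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\limsup_{n\to\infty}\len(Q_n)/n>0$;
\item there exists $g\in G$ with $\liminf_{n\to\infty}\len(Q_n(g))/n>0$.
\end{enumerate}
If $g$ is as in (ii), then $s(g)>1$ or $s(g^{-1})>1$.
\end{theorem}

This is a qualitative analogue of the Berger-Wang formula \cite{BergerWang}, by which exponential growth of products of matrices is detected by periodic products. No simplicity, linearity or independence property is assumed. The contrapositive applies to all uniscalar groups. In the prosoluble case it reads as follows.

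\begin{corollary}\label{cor:uniscalar}
Suppose $G$ is a uniscalar t.d.l.c.\ group, $U\le G$ is a prosoluble compact open subgroup, $S\subset G$ is compact and $\varepsilon>0$. For all large $n$, the term $U^{(\lceil\varepsilon n\rceil)}$ of the derived series lies in $\bigcap_{g\in S^n}gUg^{-1}$.
\end{corollary}

It is conjectured that an infinite group generated by a bireversible automaton has an element of infinite order, see \cite[Remark 3.3]{CV}. These groups arise from lattices in products of two trees, for which we obtain the following.

\begin{corollary}\label{cor:lattice}
Suppose $T_1,T_2$ are locally finite trees, $\Lambda\le\Aut(T_1)\times\Aut(T_2)$ acts properly and cocompactly on $T_1\times T_2$, and $v_i$ is a vertex of $T_i$. Let $Q_n$ be the group induced by $\Lambda_{v_1}$ on the ball of radius $n$ about $v_1$. If $\limsup\len(Q_n)/n>0$, then some element of $\Lambda_{v_2}$ acts on $T_2$ with infinite order.
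\end{corollary}

Linear growth is what the iterated wreath products in the groups of \cite{Bywaters} exhibit. It is not necessary for a non-trivial scale: for $\mathrm{PSL}_2(\mathbb{Q}_p)$ the growth is logarithmic. We do not settle the question on simple groups. Theorem \ref{thm:main} shows that a uniscalar simple group would have to share with the algebraic groups the property $\len(Q_n)=o(n)$.

The proof constructs a periodic walk whose fixators remain large. Section \ref{sec:orbits} shows that a subgroup of index $e^m$ in general position has almost the same effect as the whole group, apart from the first $O(\log m)$ terms of a derived series. Section \ref{sec:random} uses an ergodic measure on walks to find subgroups that reproduce themselves along a walk. The model for this is the Oseledets filtration. In Section \ref{sec:closing} we close up a long piece of the walk using a random element. That element is revealed one period at a time, as in Ab\'ert's argument on group laws \cite{Abert}. This controls boundedly many periods, and Section \ref{sec:axis} extends the control to all periods. The results above are deduced in Section \ref{sec:proofs}.

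\subsection*{Conventions}
Subgroups of profinite groups are closed. The letter $C$ denotes a positive constant which may change from line to line. It depends only on the valency $d$ and, from Section \ref{sec:closing} on, on the integer $T$ of Proposition \ref{prop:random}. Exponents of the operator $\Psi$ below are rounded up when they are not integers.

\section{Preliminaries}

\subsection{The scale function}
The \emph{scale} of $g\in G$ is
\[s(g)=\min\{[gOg^{-1}:gOg^{-1}\cap O]\mid O\le G\text{ compact and open}\}.\]
It is invariant under conjugation and satisfies $s(g^n)=s(g)^n$ for $n\ge1$. We have $s(g)=s(g^{-1})=1$ if and only if $g$ normalises a compact open subgroup. If $O$ attains the minimum, then
\begin{equation}\label{eq:coset}
s(g^no)=s(g)^n\quad\text{for all }n\ge1\text{ and }o\in O.
\end{equation}
See \cite{Willis94,Willis01} and \cite[Section 2]{BRW16}.

\subsection{Cayley-Abels graphs}
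A \emph{Cayley-Abels graph} for $G$ is a connected graph of finite valency $d$ on which $G$ acts vertex-transitively with compact open stabilisers. We fix one, and may assume $d\ge2$. Conditions (i) and (ii) of Theorem \ref{thm:main} depend only on the action, so until Section \ref{sec:proofs} we assume that it is faithful.

Let $K(x,r)\normal G_x$ be the fixator of the ball of radius $r$ about $x$. The group $K(x,r)/K(x,r+1)$ embeds in a direct power of $\Sym(d)$. Hence every simple section of a finite continuous quotient of $G_x$ is a section of $\Sym(d)$, and
\[\log[G_x:K(x,r)]\le e^{Cr}.\]
A \emph{walk} is a sequence of vertices $(x_t)$ in which consecutive terms are adjacent. We write $G_{[s,t]}$ for the fixator of $x_s,\dots,x_t$.

\subsection{A verbal series}
Let $\mathfrak V$ be the variety generated by $\bZ$ and $\Sym(d)$. For a profinite group $H$, let $\Psi(H)$ be the corresponding closed verbal subgroup. The operator $\Psi$ is monotone and commutes with continuous surjections. Hence it commutes with decreasing intersections, and $\Psi^j(AY)\le A\Psi^j(Y)$ whenever $Y$ normalises $A$. Also
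\begin{equation}\label{eq:ball}
\Psi^r(G_x)\le K(x,r).
\end{equation}
The \emph{$\Psi$-length} of a finite group $Q$ is the least $j$ with $\Psi^j(Q)=1$.

\begin{lemma}\label{lem:len}
For a finite group $F$, $\len$ is bounded on the sections of finite powers of $F$. For finite sections of $G_x$, the $\Psi$-length lies between $\len/C$ and $\len$.
\end{lemma}
\begin{proof}
Let $H\le F^k$. Choose a chief series of each projection of $H$, and intersect $H$ with the products of their $j$th terms. The factors of the resulting series are subdirect products of simple groups, hence direct products of simple groups. Thus $\len(H)\le2\log_2|F|$, and the same bound holds for quotients of $H$.

The derived subgroup of a finite group in $\mathfrak V$ is a section of a power of $\Sym(d)$, so $\len$ is bounded on such groups. Conversely, $\mathfrak V$ contains all abelian groups and all products of simple sections of $\Sym(d)$.
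\end{proof}

We use two results on finite groups. A soluble group of composition length $n$ has derived length $O(\log(n+1))$ \cite{Glasby}. A primitive group of degree $k$ whose composition factors are sections of $\Sym(d)$ has order at most $k^C$ \cite{BCP}.

\begin{lemma}\label{lem:index}
Suppose $M\le H\le G_x$ with $M$ open in $H$. Then $\Psi^j(H)\le M$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $j\ge C\log[H:M]$;
\item $M\normal H$ and $j\ge C\log(2+\log[H:M])$.
\end{enumerate}
\end{lemma}
\begin{proof}
A primitive section of $G_x$ of degree $k$ has chief length, and hence $\Psi$-length, at most $C\log k$. Passing to orbits and blocks, induction gives the same bound for all permutation representations of degree $k$. This proves (i).

For (ii), put $n=\log_2[H:M]$. The soluble radical of $H/M$ has derived length $O(\log(n+1))$. The quotient by the radical permutes the at most $n$ simple factors of its socle, and (i) applies to this action. The kernel of the action is a subdirect product of sections of $G_x$ of bounded order, so it has bounded $\Psi$-length.
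\end{proof}

\section{Orbits of subgroups of small index}\label{sec:orbits}

Suppose $U$ acts on a finite set containing $\omega$, and let $H\le U$ and $X\normal U$. Put
\[\Delta(H,X,\omega)=\frac{|H\omega\cap X\omega|}{|X\omega|}.\]
This number depends only on the $H$-orbit of $\omega$. The first step in the next proof is a form of the pinning argument from information theory.

\begin{lemma}\label{lem:generic}
Suppose $X\le G_x$ acts continuously and transitively on a finite set $\Omega$, and $H\le X$ is open. Let $m\ge2$ bound both $\log|\Omega|$ and $\log[X:H]$, and let $0<\eta<1$. If $j\ge C\log(m/\eta)$, then $\Delta(H,\Psi^j(X),\omega)\ge3/4$ for all but a proportion $\eta$ of the points $\omega\in\Omega$.
\end{lemma}
\begin{proof}
Let $H_1,H_2,\dots$ be independent uniformly random conjugates of $H$, and let $\omega$ be an independent uniform point. Put $r=\lceil8m/\eta\rceil$. The numbers $\bE\log|(H_1\cap\dots\cap H_i)\omega|$ decrease and lie in $[0,m]$. So for some $i\le r$, the groups $L=H_1\cap\dots\cap H_i$ and $H'=H_{i+1}$ satisfy
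\[\bE\Big(1-\frac{|L\omega\cap H'\omega|}{|L\omega|}\Big)\le\bE\log\frac{|L\omega|}{|(L\cap H')\omega|}\le\frac\eta8.\]
Let $f\in\ell^2(\Omega)$ be the indicator of $H'\omega$, normalised to have norm $1$. Let $p_L$ be the projection onto the $L$-invariant functions. The inequality says that $\bE\langle p_Lf,f\rangle\ge1-\eta/8$.

The law of $L$ is invariant under conjugation. Therefore $\bE p_L$ acts on the isotypic component of an irreducible representation $\pi$ as the scalar $a_\pi=\bE\dim\pi^L/\dim\pi$. Let $p$ be the projection onto the sum of the components with $a_\pi\ge1/2$. As $L$ and $f$ are independent, $\bE\|f-pf\|^2\le\eta/4$.

Suppose $\pi$ occurs in $\ell^2(\Omega)$ and $a_\pi\ge1/2$. Fix a value of $L$ with $\dim\pi^L\ge\frac12\dim\pi$. By Schur's lemma the projections onto the translates of $\pi^L$ average to a scalar that is at least $1/2$. Taking traces, for any subspace $E$ some translate projects onto a subspace of $E$ of at least half the dimension. Since $\dim\pi\le e^m$, it follows that $2m$ translates of $\pi^L$ span $\pi$. Thus $\ker\pi$ contains an intersection of $2m$ conjugates of $L$, and $\log[X:\ker\pi]\le2m^2r$.

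By Lemma \ref{lem:index}(ii), $Z=\Psi^j(X)$ acts trivially on the range of $p$. Hence $\Delta(H',Z,\omega)=\|p_Zf\|^2\ge\|pf\|^2$. The left side has the same law as $\Delta(H,Z,\omega)$, and Markov's inequality finishes the proof.
\end{proof}

The next lemma turns information about one orbit into information about a finite quotient of the stabiliser. That quotient may be doubly exponentially large in $j$.

\begin{lemma}\label{lem:protect}
Suppose $X\normal U\le G_x$, and $H\le U$ and $K\normal J\le U$ are open in $U$. Let $m\ge2$ bound $\log[U:H]$ and $\log[U:K]$. Let $\omega$ be a point with stabiliser $J$ and suppose $\Delta(H,X,\omega)\ge e^{-u}$. Then
\[\Psi^j(X)\cap J\le(H\cap J)K\quad\text{whenever }j\ge C(u+\log m).\]
\end{lemma}
\begin{proof}
Put $Z=\Psi^j(X)\normal U$. A proportion at least $e^{-u}$ of the points of $XJ/K$ lie over $H\omega$. Apply Lemma \ref{lem:generic} to $H\cap X$ on each $X$-orbit in $XJ/K$, with $\eta=e^{-u}/2$. We find $h\in H$ and $c\in J$ with $\Delta(H,Z,hcK)\ge3/4$. Right multiplication by $c$ commutes with the action of $U$ on $U/K$. Hence the base point $y=K$ also satisfies $\Delta(H,Z,y)\ge3/4$.

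Consider a fibre of $Zy\to Z\omega$ that meets $Hy$. It is an $H$-translate of the fibre through $y$. So the proportion of it lying in $Hy$ is the reciprocal of
\[[(Z\cap J)K:(Z\cap J)K\cap(H\cap J)K].\]
This index is at most $4/3$, so it equals $1$.
\end{proof}

\section{Subgroups along a random walk}\label{sec:random}

From now until the end of Section \ref{sec:axis} we assume Theorem \ref{thm:main}(i). The $G$-orbits of bi-infinite walks form a compact metrisable space on which the shift acts. The functions
\[f_n=\min\{j\mid\Psi^j(G_{x_0})\le G_{[0,n]}\}\]
are continuous and subadditive, and $\max f_n$ is the $\Psi$-length of $Q_n$. By Lemma \ref{lem:len}, $\kappa=\lim\max f_n/n$ is positive. For any continuous subadditive sequence on a compact metrisable system, there is an ergodic measure for which $f_n/n$ converges almost surely to $\lim\max f_n/n$; see \cite{Schreiber} and \cite[Appendix A]{Morris}. A \emph{random walk} will mean a walk distributed according to such a measure, or according to one of its ergodic components for a power of the shift. It need not be a Markov chain. All objects attached to a walk below are measurable, and equivariant under $G$ and the relevant power of the shift.

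\begin{proposition}\label{prop:random}
There are integers $T,b\ge1$, a random walk that is ergodic under the shift by $T$, subgroups $B_t\le G_{(-\infty,t]}$ and integers $0\le q_t\le T$, for $t\in T\bZ$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $B_{t+T}\le\Psi^b(B_t)$.
\item If $A\normal Y\le G_{x_t}$ and $B_t\le AK(x_t,T)$, then $\Psi^{q_t}(Y)\le A(Y\cap G_{[t,t+T]})$.
\item $\bE q_0<b$.
\item Almost surely $B_0$ does not fix the whole ray $(x_t)_{t\ge0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $L$, large in terms of $d$ and $\kappa$, and pass to an ergodic component for the shift by $L$. In this proof all times are multiples of $L$. For an integer $a\ge1$ define
\[D^a(s,s)=G_{x_s},\qquad D^a(s,t+L)=\Psi^a(D^a(s,t))\cap G_{[t,t+L]}.\]
Then $D^a(s,t)\normal G_{[s,t]}$, and this group decreases as $s$ decreases or $a$ increases. Put $B^a_t=\bigcap_{s\le t}D^a(s,t)$, so that
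\[B^a_{t+L}=\Psi^a(B^a_t)\cap G_{[t,t+L]}.\]
Call $u\ge0$ \emph{settled} if $D^a(0,u)K(x_u,L)=B^a_uK(x_u,L)$. By compactness and stationarity, the probability of this tends to $1$ as $u\to\infty$. Let $j^a(w)$ be $aw/L$ plus $L$ times the number of unsettled $u\in[0,w)$. Then $\bE j^a(w)/w\to a/L$.

\begin{claim}\label{claim:quotient}
If $A\normal Y\le G_{x_0}$ and $B^a_0\le AK(x_0,w)$, then $\Psi^{j^a(w)}(Y)\subset AG_{[0,w]}$.
\end{claim}
Multiplying $A$ and $Y$ by $K(x_0,w)$, we may assume $B^a_0\le A$. Put $Y_u=Y\cap D^a(0,u)$. If $u$ is settled, then
\[\Psi^a(D^a(0,u))=\Psi^a(B^a_u)\,D^a(0,u+L).\]
As $B^a_u\le B^a_0\le A$, this gives $\Psi^a(Y_u)\le AY_{u+L}$. For any $u$, \eqref{eq:ball} gives $\Psi^{a+L}(Y_u)\le Y_{u+L}$. The claim follows by induction on $u$.

If $B^a_0\le G_{[0,L]}$ almost surely, the same computation with $A=1$ and $Y=G_{x_0}$ gives $f_w\le j^a(w)$. This is impossible when $a<\kappa L$. For such $a$, ergodicity shows that almost surely some $B^a_u$ with $u\ge0$ moves the ray, and hence so does $B^a_0$.

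Let $E^a_t$ be the closure of the union of the groups $B^a_s\cap G_{[s,t]}$, which increase as $s\to-\infty$. Then $E^{a+1}_t\normal E^a_t$ and $E^a_{t+L}=E^a_t\cap G_{[t,t+L]}$.

\begin{claim}\label{claim:gap}
There exists $a\in[\kappa L/4,\kappa L/2]$ such that almost surely $B^a_0\le E^{a+1}_0K(x_0,w)$ for all $w$.
\end{claim}
The numbers $\nu_a=\bE\log[E^a_0:E^a_L]$ decrease in $a$ and lie in $[0,L\log d]$. So we can choose $a$ in the stated range with $\nu_a-\nu_{a+1}<c_0$, where $c_0=6\kappa^{-1}\log d$. By the ergodic theorem, almost surely
\[[E^a_{-kL}:E^{a+1}_{-kL}E^a_0]\le e^{c_0k}\]
for all large $k$. Lemma \ref{lem:index}(i) and \eqref{eq:ball} give
\[\Psi^{Cc_0k+w}(E^a_{-kL})\le E^{a+1}_{-kL}\big(E^a_0\cap K(x_0,w)\big).\]
Since $L$ is large, $a>Cc_0$. As $B^a_0\le\Psi^{ak}(E^a_{-kL})\cap G_{[-kL,0]}$, the claim follows on taking $k$ large.

Fix this $a$ and put $B_t=B^{a+1}_t$. Choose $w$ with $\bE j^a(w)\le(a+\frac12)w/L$. Let $T$ be a large multiple of $w$, let $b=(a+1)T/L$, and let $q_t$ be the least integer for which (ii) holds. Then $q_t\le T$ by \eqref{eq:ball}, and (i) and (iv) hold.

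To bound $q_0$, take $A\normal Y$ as in (ii) with $t=0$, and divide $[0,T]$ into blocks $[u,u+w]$. Modulo $K(x_u,w)$, the group $A\cap G_{[0,u]}$ contains $B_0\cap G_{[0,u]}$. By Claim \ref{claim:gap} and stationarity, the latter contains $B^a_u$ modulo $K(x_u,w)$ with probability tending to $1$ as $u\to\infty$. When it does, apply Claim \ref{claim:quotient} at time $u$ to $A\cap G_{[0,u]}\normal Y\cap G_{[0,u]}$. On the other blocks use \eqref{eq:ball}, which costs $w$. Adding the costs gives $\bE q_0<b$ for large $T$. Finally pass to an ergodic component for the shift by $T$ on which this inequality holds.
\end{proof}

\section{Closing up a walk}\label{sec:closing}

We now measure time and radii in units of $T$. Thus $x_t$, $B_t$ and $q_t$ stand for $x_{tT}$, $B_{tT}$ and $q_{tT}$. The group $G_{[s,t]}$ fixes the whole segment of the walk from $x_s$ to $x_t$, and $K(t,w)$ stands for $K(x_t,\lfloor w\rfloor T)$. Fix $\delta\in(0,1/8]$ with $\bE q_0+(T+1)\delta\le b$, and put $\gamma=\delta/32$.

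The construction has two parameters, a small $\varepsilon>0$ and a large integer $W$. They are chosen last, in this order. Each lemma below holds once $\varepsilon$ is small enough and $W$ is large enough in terms of the constants in its statement. Only finitely many values of those constants will be used.

\subsection{Propagation along one period}

Put $\ell_1=W^2$ and $\ell_2=\lceil\exp(W^{3/2})\rceil$. Call time $0$ \emph{regular} if:
\begin{enumerate}[label=(R\arabic*)]
\item $\big|\sum_{0\le u<t}q_u-t\,\bE q_0\big|\le\varepsilon\max\{t,W\}$ for all $t\ge0$;
\item $B_0\not\le G_{[0,W]}$;
\item $[G_{(-\infty,-\ell]}:G_{(-\infty,0]}]\ge e^{-\varepsilon\ell}[G_{x_{-\ell}}:G_{[-\ell,0]}]$ for $\ell\in\{\ell_1,\ell_2\}$.
\end{enumerate}
Regularity of other times is defined by shifting. Each condition has probability tending to $1$ as $W\to\infty$. For (R1) this is the ergodic theorem, and for (R2) it is Proposition \ref{prop:random}(iv). For (R3), write both indices as products over single steps, note that $[G_{[-i,0]}:G_{[-i,1]}]$ decreases to $[G_{(-\infty,0]}:G_{(-\infty,1]}]$, and apply Markov's inequality.

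Let $\sigma_t$ be the pair $(x_t,B_tK(t,W))$, where $G$ acts on the second entry by conjugation. Choose an integer $M=\lceil\exp(e^{CW})\rceil$, with $C\ge1$, that bounds both the order and the number of subgroups of $G_{x_0}/K(0,W)$. The pairs $\sigma_t$ fall into at most $M$ orbits. Some walk has $2M^2$ regular times among $4M^2$ consecutive times. After shifting it, we obtain a walk, fixed from now on, and an integer $N$ such that
\[M\le N\le4M^2,\qquad 0\text{ and }N\text{ are regular},\qquad g_0\sigma_0=\sigma_N\text{ for some }g_0\in G.\]
Put $h=\lceil\gamma N\rceil$.

\begin{definition}
For $A\le G_{x_0}$ write $A(t)=A\cap G_{[0,t]}$. We say that $A$ is
\begin{enumerate}[label=(\roman*)]
\item \emph{$(t,w)$-large} if $B_t\le A(t)K(t,w)$;
\item \emph{active} if it is $(0,W)$-large;
\item \emph{$\lambda$-good}, where $0<\lambda\le1$, if it is active and $(t,\lambda t)$-large for all integers $t\in[W/4,N]$.
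\end{enumerate}
\end{definition}
These properties pass to overgroups, and the last two depend only on $AK(0,2N)$. By Proposition \ref{prop:random}(i),
\begin{equation}\label{eq:advance}
\text{if $A$ is $(s,w)$-large and $0\le j\le w$, then $\Psi^{bj}(A)$ is $(s+j,w-j)$-large.}
\end{equation}
Write $\lambda'=\delta\lambda/8$. It will be important that the exponent $h$ in the next lemma does not depend on $\lambda$.

\begin{lemma}\label{lem:propagate}
Fix $0<\lambda\le1$. Suppose $H$ is $\lambda$-good and $A\normal H$ is active. Then $A$ is $\lambda'$-good and $\Psi^h(A)$ is $(N,W)$-large.
\end{lemma}
\begin{proof}
We first prove the following.
\begin{claim}\label{claim:grow}
Let $s<t\le N$ and $w$ be integers with $s\ge0$ and $\lambda'\max\{t,W\}/8\le w\le t-s$. Suppose $A'\normal H$ is $(s,w)$-large and $H$ is $(s,2(t-s))$-large. Then $A'$ is $(t,\delta(t-s))$-large.
\end{claim}
Put $\hat A=A'(s)K(s,2(t-s))$. This group is normalised by $B_s$, so $\hat A\normal Y$ for $Y=\hat AB_s$. We show by induction on $v\in[s+w,t]$ that $A'$ is $(v,\delta(v-s))$-large. By \eqref{eq:advance} and the inductive hypothesis, $A'$ is $(u,1)$-large for $s\le u<v$. Applying Proposition \ref{prop:random}(ii) at each such $u$, and then \eqref{eq:ball}, gives
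\[\Psi^j(Y)\le\hat A\big(Y\cap G_{[s,v]}\cap K(v,\delta(v-s))\big),\qquad j=\sum_{s\le u<v}q_u+T\lfloor\delta(v-s)\rfloor.\]
By (R1) the sum is at most $(\bE q_0+\delta)(v-s)$, so $j\le b(v-s)$. Hence $B_v\le\Psi^j(Y)\cap G_{[s,v]}$. Since $K(s,2(t-s))\le G_{[s,v]}\cap K(v,\delta(v-s))$, this completes the induction and proves the claim.

Let $j(t)=\max\{0,\lfloor2\gamma(t-W/2)\rfloor\}$. We show by induction on $t\in[W/4,N]$ that $\Psi^{j(t)}(A)$ is $(t,\lambda't)$-large. For $t\le W/2$, apply Claim \ref{claim:grow} with $s=0$ and $w=\lfloor W/4\rfloor$. For $t>W/2$ put
\[s_0=\lfloor t-\lambda t/4\rfloor,\qquad w=\lfloor\lambda's_0/2\rfloor,\qquad s=s_0+w.\]
By the inductive hypothesis and \eqref{eq:advance}, $A'=\Psi^{j(s_0)+bw}(A)$ is $(s,w)$-large. We have $\lambda't/4\le w\le\lambda t/8\le t-s\le\lambda s/2$. So Claim \ref{claim:grow} shows that $A'$ is $(t,\lambda't)$-large. Moreover $bw\ge\gamma\lambda t\ge j(t)-j(s_0)$, which completes the induction. The lemma follows because $j(N)\ge h$ and $\lambda'N\ge W$.
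\end{proof}

\subsection{A random periodic walk}

Let $V$ be the stabiliser of $\sigma_0$. It satisfies $B_0K(0,W)\le V\le G_{x_0}$. Let $P_0$ be the triple consisting of $\sigma_0$, the segment from $x_0$ to $x_N$, and $\sigma_N$. Choose $g\in g_0V$ at random with respect to Haar measure, and put $P_i=g^iP_0$. The segments of the $P_i$ form a periodic walk.

For $i\le j$, let $V_{i,j}$ be the subgroup fixing $g^i\sigma_0$ and $P_i,\dots,P_{j-1}$. Then $gV_{i,j}g^{-1}=V_{i+1,j+1}$. Put
\[H_n=V_{-n,0},\qquad\omega_\tau=(P_0,\dots,P_{\tau-1}),\qquad\alpha(n)=[V_{0,n}:V_{0,n+1}].\]
The sequence $\alpha(n)$ is non-increasing, $\alpha(0)\le e^{CN}$, and
\begin{equation}\label{eq:orbit}
|H_n\omega_\tau|=\alpha(n)\alpha(n+1)\cdots\alpha(n+\tau-1).
\end{equation}
Also $[H_n:H_{n+1}]\le e^{CN}$.

\begin{lemma}\label{lem:periodic}
Fix $k\ge1$. There is an integer $c\le C\log(kN)$ such that, with probability at least $3/4$,
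\[\Delta\big(H_{n+i},\Psi^{c(i+\tau)}(H_n),\omega_\tau\big)\ge3/4\quad\text{for all }n\ge0\text{ and }0\le i,\tau\le k.\]
\end{lemma}
\begin{proof}
Denote the inequality by $S(n,i,\tau)$, and call $e=n+i+\tau$ its span. After translation by $g^{n+i}$, its truth is determined by $P_0,\dots,P_{e-1}$. It is trivial if $i=0$ or $\tau=0$.

Suppose $i,\tau\ge1$. Condition on $P_0,\dots,P_{e-2}$, and assume that all the inequalities of smaller span hold. The element $g$ is then uniform on a coset $V_{1,e-1}g$, so $P_{e-1}$ is uniform on a known orbit $F$ of $V_{1,e-1}$. With $s=n+i$ put
\[H=V_{0,s},\quad H^+=V_{1,s},\quad X=\Psi^{c(i+\tau-1)}(V_{i,s}),\quad\omega=(P_s,\dots,P_{e-1}).\]
Let $\Omega$ be the union of the $H$-orbits of the possible values of $\omega$. It consists of the points of $H^+\omega$ whose first $\tau-1$ entries lie in $H(P_s,\dots,P_{e-2})$. The orbit $H\omega$ is distributed as the orbit of a uniform point of $\Omega$. By $S(n,i-1,\tau)$ and $S(n,i,\tau-1)$, the set $\Omega$ contains at least half of each $X$-orbit that it meets.

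Apply Lemma \ref{lem:generic} to $H\cap X$ on these orbits, with $m=CkN$. If $c\ge C\log(kN/\eta)$, then $S(n,i,\tau)$ fails with conditional probability at most $2\eta$. If $V_{0,e-1}$ is transitive on $F$, then $\Omega$ is a single $H$-orbit. In that case the conditional probability is $0$ or $1$, and so is $0$ when $\eta<1/2$.

If $V_{0,e-1}$ is not transitive on $F$, then $\alpha(e-1)<\alpha(e-2)$. The values of $\alpha$ are at most $e^{CN}$ and have no prime factor exceeding $d$, so this happens for at most $(CN)^d$ values of $e$. The probability that some inequality fails is therefore at most $2\eta k^2(CN)^d$. Choose $\eta$ to make this $1/4$.
\end{proof}

\begin{lemma}\label{lem:start}
There is $\lambda_0>0$, depending only on $d$, $T$ and $\delta$, with the following property. For each fixed $k$, the element $g$ can be chosen so that the conclusion of Lemma \ref{lem:periodic} holds and $H_k$ is $\lambda_0$-good.
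\end{lemma}
\begin{proof}
Let $(y_t)$ be the periodic walk, so that $y_t=x_t$ for $0\le t\le N$. Put $\ell_3=N$. For $j=1,2,3$, let $F_j$ be the subgroup of $V$ fixing the segment from $y_{-\ell_j}$ to $y_0$. Put $F_4=H_k$. The group
\[A_j=\Psi^{\ell_j}(G_{y_{-\ell_j}})\cap F_j\qquad(j=1,2,3)\]
is normal in $F_j$. It contains $g^{-1}B_Ng$, so it is active because $g\sigma_0=\sigma_N$.

\medskip\noindent\textbf{Late times.} For $j\le3$, the group $F_j$ is a uniformly random $V$-conjugate of a fixed subgroup of index at most $e^{C\ell_j}$. Let $\xi_t$ be the segment from $x_0$ to $x_t$. Apply Lemma \ref{lem:generic} with $\eta=1/(100t^2)$. With probability at least $3/4$,
\[\Delta\big(F_j,\Psi^{C\log(\ell_jt)}(V),\xi_t\big)\ge3/4\quad\text{for all }j\le3\text{ and }1\le t\le N.\]
Fix $g$ satisfying this and the conclusion of Lemma \ref{lem:periodic}. Truncating $P_0$ in $S(0,k,1)$ gives $\Delta(F_4,\Psi^{c(k+1)}(V),\xi_t)\ge3/4$ as well.

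Apply Lemma \ref{lem:protect} with $U=V$, $J=V(t)$ and $K=J\cap K(t,\lambda_*t)$, where $\lambda_*>0$ is small in terms of $C$. The total exponent of $\Psi$ that is needed is at most $t/2+C\log(\ell_jt)$ for $j\le3$, and at most $t/2+Ck\log(kN)$ for $j=4$. Since $B_t\le\Psi^t(V)$, the group $F_j$ is $(t,\lambda_*t)$-large whenever this exponent is at most $t$. Now $\log\ell_1=o(W)$, $\log\ell_2=o(\ell_1)$ and $\log N=o(\ell_2)$. Therefore $F_1$ is $\lambda_*$-good, and for $j=1,2,3$ the group $F_{j+1}$ is $(t,\lambda_*t)$-large when $\varepsilon\ell_j\le t\le N$.

\medskip\noindent\textbf{Early times.} We show that
\begin{equation}\label{eq:early}
A_j(t)\le F_{j+1}(t)\big(K(0,W)\cap K(t,t)\big)\quad\text{for }0\le t\le\varepsilon\ell_j.
\end{equation}
In each case we apply Lemma \ref{lem:protect} with $K=J\cap K(0,W)\cap K(t,t)$, which lies in $V$.

For $j=1,2$ take $U=X=G_{y_{-\ell_j}}$. Let $H$ fix the segment from $y_{-\ell_{j+1}}$ to $y_{-\ell_j}$, and let $J$ fix the segment from $y_{-\ell_j}$ to $y_t$. By (R3) at time $N$ we may take $u=\varepsilon\ell_j+Ct$. Also $\log m\le C(\log\ell_{j+1}+W+t)$. The exponent needed is at most $C\varepsilon\ell_j\le\ell_j$, and \eqref{eq:early} follows.

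For $j=3$ take $U=V_{-1,-1}$, $X=\Psi^{ck}(U)$, $H=V_{-k,-1}$ and $J=H_1(t)$. By $S(0,k-1,1)$ we may take $u=1+Ct$, so the exponent needed is at most $C\varepsilon N\le N/2$. By \eqref{eq:ball}, $A_3\le\Psi^{N-TW}(U)\le\Psi^{N/2}(X)$, and \eqref{eq:early} follows again.

\medskip
If $F_j$ is $\lambda$-good with $\lambda\le\lambda_*$, then $A_j$ is $\lambda'$-good by Lemma \ref{lem:propagate}. The two parts above show that $F_{j+1}$ is then $\lambda'$-good. So $\lambda_0=(\delta/8)^3\lambda_*$ has the required property.
\end{proof}

\section{From finitely many periods to all periods}\label{sec:axis}

Fix $g$ as in Lemma \ref{lem:start}. We aim to show that all the groups $H_n$ are good, with a common parameter. Lemma \ref{lem:short} increases $n$ by a bounded amount. Lemma \ref{lem:long} crosses an arbitrarily long interval on which $\alpha$ changes little. Each loses a bounded amount of goodness, and each is needed only boundedly often.

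Put $\lambda_{r+1}=\lambda_r'$, and say that a group has \emph{grade $r$} if it is $\lambda_r$-good. The constants $\tau_0$, $\rho$, $R$ and $D$ below depend only on $d$, $T$ and $\gamma$. They determine $k=\tau_0+2D+1$ and a bound on the grades that occur. The parameters $\varepsilon$ and $W$ are chosen after these.

For $A\le V$ and $i\ge0$ define
\[A[i]=g^{-i}(A\cap V_{0,i})g^i\le V.\]
This operation preserves inclusions and normality. It satisfies $A[i][j]=A[i+j]$, $H_n[i]=H_{n+i}$ and $\Psi(A[i])\le\Psi(A)[i]$.

\begin{lemma}\label{lem:chain}
Suppose $V\ge A_0\lamron A_1\lamron\dots\lamron A_l$ with $l\ge1$. Suppose $A_l$ is active and $A_0[i]$ has grade $r$ for $0\le i\le\tau$. Then $\Psi^{ih}(A_l)[i]$ has grade $r+l$ for $0\le i\le\tau$.
\end{lemma}
\begin{proof}
Assume inductively that $A=\Psi^{ih}(A_l)[i]$ is active. Apply Lemma \ref{lem:propagate} along the chain $A_0[i]\lamron\dots\lamron A_{l-1}[i]\lamron A$. We find that $A$ has grade $r+l$ and that $\Psi^h(A)$ is $(N,W)$-large. Elements of $B_NK(N,W)$ fix $\sigma_N$, and $g\sigma_0=\sigma_N$. Hence $\Psi^h(A)[1]$ is active, and this group is contained in $\Psi^{(i+1)h}(A_l)[i+1]$.
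\end{proof}

\begin{lemma}\label{lem:short}
There is a constant $\tau_0$ such that if $n\ge\tau_0$ and $H_n$ has grade $r$, then $H_{n+k}$ has grade $r+1$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:protect} with
\begin{gather*}
U=H_{n-\tau_0},\qquad X=\Psi^{c(k+\tau_0)}(U),\qquad H=H_{n-\tau_0+k},\\
J=U\cap V_{0,\tau_0},\qquad K=J\cap g^{\tau_0}K(0,2N)g^{-\tau_0}.
\end{gather*}
By Lemma \ref{lem:periodic} we may take $u=1$. For large $W$ we have $\log m\le CN$ and $c(k+\tau_0)\le N$, with $C$ independent of $k$ and $\tau_0$. So if $\gamma\tau_0$ is large enough,
\[\Psi^{\tau_0h}(U)[\tau_0]\le H_{n+k}K(0,2N).\]
The left side has grade $r+1$ by Lemma \ref{lem:chain}, applied to $U\lamron U$.
\end{proof}

Repeated use of Lemma \ref{lem:protect} lengthens a subnormal chain at every step. In the next proof we compensate by deleting a term of the chain at every step.

\begin{lemma}\label{lem:long}
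There are a constant $\rho>0$ and integers $R,D\ge2$ with the following property. Suppose $n_0\le n_1$, $\alpha(n_0)\le e^{\rho N}\alpha(n_1)$, and $H_{n_0+2D}$ has grade $r$. Then $H_{n_1}$ has grade $r+R$.
\end{lemma}
\begin{proof}
Put $t_j=D^j$, $U_j=H_{n_0+t_j}$ and $Z_j=K(0,2t_jN)$. Consider the following statements.
\begin{enumerate}[leftmargin=3em]
\item[$(G_j)$] $H_n$ has grade $r+R$ for all $n\le\min\{n_1,n_0+2t_{j+1}\}$.
\item[$(C_j)$] If $U_{j+1}Z_j=A_0\lamron A_1\lamron\dots\lamron A_R$ and $A_R$ is active, then $A_R[t_j-1]$ has grade $r+R$.
\end{enumerate}
For $j=0$ they follow from the hypothesis and Lemma \ref{lem:chain}. Assume both hold for $j$. If $n_1\le n_0+2t_{j+1}$ we are done, so assume otherwise. Put
\[\tau=t_{j+1}-t_j=(D-1)t_j,\qquad z=\tau h,\qquad A^*=A[\tau]Z_j\quad\text{for }A\le V.\]
Then $U_j^*=U_{j+1}Z_j$. Comparing radii of balls gives
\begin{equation}\label{eq:radii}
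(AZ_{j+1})^*=A^*\quad\text{and}\quad A^*[t_j-1]\le A[t_{j+1}-1]K(0,2N).
\end{equation}

Suppose $n_0+t_j\le n\le\min\{n_1-\tau,n_0+2t_{j+2}\}$. By \eqref{eq:orbit}, $\Delta(H_n,U_j,\omega_\tau)\ge e^{-\rho\tau N}$. Apply Lemma \ref{lem:protect} with $U=X=U_j$, $J=U_j\cap V_{0,\tau}$ and $K=J\cap g^\tau Z_jg^{-\tau}$. The exponent needed is at most $C(\rho\tau+t_j+\log D)N$. This is at most $z$ if $\rho$ is small and $D$ is large. Hence
\begin{equation}\label{eq:top}
\Psi^z(U_j)^*\le H_n^*.
\end{equation}

\medskip\noindent\textbf{Proof of $(G_{j+1})$.} By $(G_j)$ and Lemma \ref{lem:chain}, $\Psi^z(U_j)^*$ is active. It is normal in $U_j^*$, so $(C_j)$ applies with $A_1=\dots=A_R=\Psi^z(U_j)^*$. By \eqref{eq:radii} and \eqref{eq:top}, $H_{n+t_{j+1}-1}$ has grade $r+R$. We may take $n+t_{j+1}-1=\min\{n_1,n_0+2t_{j+2}\}$, which gives $(G_{j+1})$.

\medskip\noindent\textbf{Proof of $(C_{j+1})$.} This is needed only if $n_1>n_0+2t_{j+2}$, and then \eqref{eq:top} holds with $H_n=U_{j+2}$. Let $U_{j+2}Z_{j+1}=A_0\lamron\dots\lamron A_R$ with $A_R$ active. By $(G_{j+1})$ and Lemma \ref{lem:chain}, $\Psi^z(A_R)^*$ is active.

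Since $|A_1\omega_\tau|\le e^{C\tau N}$, there is $i\in[1,R-1]$ with
\[[A_i:A_{i+1}(A_i\cap V_{0,\tau})]=\frac{|A_i\omega_\tau|}{|A_{i+1}\omega_\tau|}\le e^{C\tau N/(R-1)}.\]
If $R$ and $D$ are large, then $z\ge C\tau N/(R-1)+2Tt_jN$. Lemma \ref{lem:index}(i) and \eqref{eq:ball} now give
\begin{equation}\label{eq:skip}
\Psi^z(A_i)^*\le A_{i+1}^*.
\end{equation}
Consider the following sequence, from which the term with index $i+1$ is omitted:
\[U_j^*\ge\Psi^z(U_j)^*\ge\Psi^z(A_1)^*\ge\dots\ge\Psi^z(A_i)^*\ge\Psi^z(A_{i+2})^*\ge\dots\ge\Psi^z(A_R)^*.\]
If $i=R-1$, it ends at $\Psi^z(A_i)^*$. The second inclusion follows from $A_1\le U_jZ_{j+1}$ and \eqref{eq:radii}. We have $\Psi^z(A_{l+1})^*\normal A_l^*$ for every $l$. Together with \eqref{eq:top} and \eqref{eq:skip}, this shows that each term is normal in the preceding one. There are exactly $R$ terms after $U_j^*$. The last of them is active and lies in $A_R^*$. So $(C_j)$ and \eqref{eq:radii} show that $A_R[t_{j+1}-1]$ has grade $r+R$.

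No grade larger than $r+2R$ has been used, however many steps the induction takes.
\end{proof}

\begin{proposition}\label{prop:all}
The group $\Psi^{nh}(V)[n]$ is active for every $n\ge0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:start}, $H_{\tau_0}$ has grade $0$. Suppose $n\ge\tau_0$ and $H_n$ has grade $r$, and put $n_0=n+1$. By Lemma \ref{lem:short}, $H_{n_0+2D}$ has grade $r+1$. By Lemma \ref{lem:long}, $H_{n_1}$ has grade $r+1+R$ for every $n_1\ge n_0$ with $\alpha(n_0)\le e^{\rho N}\alpha(n_1)$.

If there is a largest such $n_1$, then $\alpha(n_1+1)<e^{-\rho N}\alpha(n+1)$, and we repeat the argument from $n_1$. As $1\le\alpha\le e^{CN}$, there are at most $C/\rho$ repetitions. Hence all the groups $H_n=V[n]$ have a common grade that is at most $(C/\rho+1)(R+1)$. This bound does not depend on $\varepsilon$ or $W$, so the order of choices is legitimate. Now apply Lemma \ref{lem:chain} to $V\lamron V$.
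\end{proof}

\section{Consequences for the scale}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and let $g$ be the element constructed above. By vertex-transitivity we may assume $x=x_0$. By Proposition \ref{prop:all} and (R2), $\Psi^{nh}(G_x)$ moves the segment of $P_n$. By \eqref{eq:ball}, $\Psi^{TN}(G_{g^nx})$ fixes that segment. So for large $n$ the group $\Psi^{nh-TN}(G_x)$ does not fix $g^nx$. Lemma \ref{lem:len} gives $\len(Q_n(g))>nh-TN$, which proves (ii).

Conversely, $Q_n(g)$ is a quotient of $Q_{ln}$, where $l$ is the distance from $x$ to $gx$. Thus (ii) implies (i).

Finally, suppose $g$ normalises a compact open subgroup $O$ of $G$. Then $O$ induces isomorphic finite groups, say $F$, on all the orbits $Og^nx$. Let $O'$ be the normal core of $O\cap G_x$ in $G_x$. On each of its orbits in $G_xg^nx$, the group $O'$ induces a section of $F$. By Lemma \ref{lem:len} its image in $Q_n(g)$ has bounded $\len$. As $[G_x:O']$ is finite, $\len(Q_n(g))$ is bounded. So an element as in (ii) normalises no compact open subgroup, and $s(g)>1$ or $s(g^{-1})>1$.
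\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniscalar}]
The open subgroup $G'=\langle U,S\rangle$ is compactly generated and uniscalar. It has a Cayley-Abels graph with vertex set $G'/U$ in which $S^nU/U$ lies in the ball of radius $n$ about $U$. By Theorem \ref{thm:main}, the derived length of $Q_n$ is $o(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Let $G$ be the closure of the projection of $\Lambda$ to $\Aut(T_1)$. It acts properly and cocompactly on $T_1$, and $\Lambda_{v_1}$ has dense image in $G_{v_1}$. Joining the points of $Gv_1$ that are within a large fixed distance gives a Cayley-Abels graph. The fixator of its ball of radius $n$ fixes a ball in $T_1$ whose radius is linear in $n$. So Theorem \ref{thm:main} gives $g\in G$ with $s(g)>1$. Let $O$ attain the minimum in the definition of $s(g)$.

The image of $\Lambda_{v_2}$ is cocompact in $G$, so it has finitely many orbits on $G/O$. Hence there are $i<j$ and $(a_1,a_2)\in\Lambda_{v_2}$ with $a_1g^iO=g^jO$. Then $a_1$ is conjugate to an element of $g^{j-i}O$, and $s(a_1)>1$ by \eqref{eq:coset}.

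Suppose $a_2^n=1$ for some $n\ge1$. Then $a_1^n$ lies in $\Lambda\cap\Aut(T_1)$, which is a discrete normal subgroup of $G$. So $a_1^n$ has open centraliser and $s(a_1)^n=s(a_1^n)=1$, a contradiction.
\end{proof}

\end{document}
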